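# Exponential decay of the complex polarization in interacting disordered systems at all finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex polarization $Z$ of Resta and Sorella in thermal states of interacting lattice fermions. We prove that the thermal average of a product of site-dependent phase rotations is exponentially small in the number of rotated sites. This holds for every few-body Hamiltonian of bounded local strength, in any dimension and at any temperature $T>0$. For disorder strength $W$, it gives $|\langle Z\rangle|\le e^{-cL^d/(1+W)}$ in canonical, grand canonical and Hartree–Fock states. For the interacting chain at strong disorder, we obtain the asymptotic law $\ln\mathbb E|\langle Z\rangle|\simeq-2(1-\ln 2)LT/W$, whose coefficient depends on neither hopping nor interaction. The partial thermal localization seen in simulations is therefore a finite-size effect.

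## I. Introduction

Insulators differ from metals in how their electrons are localized in the many-body wave function [1]. Resta and Sorella expressed this through the complex polarization, whose modulus tends to one in an insulating ground state and to zero in a metallic one [2]. Many-body localization suggests that strong disorder can preserve insulating behavior at high energy [3]. It is then natural to ask whether the complex polarization survives at finite temperature.

Sun addressed this question with Hartree–Fock (HF) and full-configuration-interaction simulations of a disordered interacting chain [4]. Individual eigenstates localized fully, while hot thermal states localized only partially. Extrapolations in $1/L$ suggested that the polarization grows with size at very low temperature, and that a boundary between localized and delocalized states sharpens in the thermodynamic limit.

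The analytical results we know of cover special cases. The phase of the thermal polarization is the ensemble geometric phase [5]. Its modulus is known to decay exponentially in clean, non-interacting band insulators [6,7], and Ref. [6] observed similar behavior numerically in a clean interacting chain. Bosonization gives a thermal volume law for uniform phase rotations in Fermi liquids [8]. For classical Gibbs fields, such bounds underlie local limit theorems [9], but they are proved by conditioning on spin configurations, which is not available for quantum Gibbs states. To our knowledge, no exponential bound has been proved for the polarization of interacting fermions at arbitrary temperature.

In this work we prove such a bound, with no assumption of a gap, weak coupling, translation invariance or decay of correlations. We then apply it to disordered systems and find the exact strong-disorder rate for the model of Ref. [4].

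Section II defines the polarization and states the general bound. Section III treats the thermodynamic limit and strong disorder, and compares the results with the simulations. Section IV concludes. All proofs are in Appendices A–C.

## II. Theory

### A. Electron localization

On a ring of $L$ sites, the complex polarization and the associated spread are [2,4]

$$Z=\exp\Big(\frac{2\pi i}{L}\sum_x x\,n_x\Big),\qquad \lambda^2=-\frac{L^2}{2\pi^2}\ln|\langle Z\rangle| ,\tag{1}$$

where $n_x=a_x^\dagger a_x$. On a $d$-dimensional torus, $x$ in the exponent is replaced by its first coordinate. It is useful to allow arbitrary angles,

$$U=\exp\Big(i\sum_x\theta_xn_x\Big).\tag{2}$$

We write $\langle A\rangle=\operatorname{Tr}(Ae^{-\beta H})/\operatorname{Tr}e^{-\beta H}$ with $\beta=1/T$. The chemical potential is included in $H$.

### B. Non-interacting formulation

For decoupled levels, $H=\sum_x\varepsilon_xn_x$, the trace factorizes:

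$$|\langle U\rangle|=\prod_xq(\beta\varepsilon_x,\theta_x),\qquad q(\varepsilon,\theta)=\frac{|1+e^{i\theta-\varepsilon}|}{1+e^{-\varepsilon}}=\sqrt{1-\frac{\sin^2(\theta/2)}{\cosh^2(\varepsilon/2)}} .\tag{3}$$

Each rotated level within about $T$ of the Fermi energy reduces $|\langle U\rangle|$ by a fixed factor. The question is whether hopping and interactions can prevent these factors from accumulating.

### C. Interacting formulation

Consider a finite set of fermionic modes with

$$H=\sum_xv_xn_x+\sum_{|X|\le k}h_X,\qquad \max_x\sum_{X\ni x}\|h_X\|\le J .\tag{4}$$

Each $h_X$ is Hermitian, even under fermion parity, and supported on $X$. The real potentials $v_x$ are unrestricted. No geometry is assumed, so summable long-range interactions are included.

**Theorem 1.** *There is a constant $C_k$, depending only on $k$, with the following property. Let $K\ge\max(1,\beta J)$, and let $S$ be the set of sites with $\beta|v_x|\le K$ and $|1-e^{i\theta_x}|\ge e^{-K}$. Then*

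$$|\langle U\rangle|\le\exp\big(-e^{-C_kK}\,|S|\big).\tag{5}$$

The bound is optimal up to the value of $C_k$. Indeed, for $h_X=0$, $\beta v_x=K$ and $\theta_x=\pi$, Eq. (3) gives $\tanh^{|S|}(K/2)\approx\exp(-2e^{-K}|S|)$. The operator $U$ need not commute with $H$, which is essential for $U=Z$.

The proof also applies to spins-1/2, with $a_x=\sigma_x^-$ and all operators regarded as even. Hence every Pauli string has a thermal average exponentially small in its weight, at any temperature.

The idea, carried out in Appendix A, is as follows. We insert local operators into $\operatorname{Tr}(Ue^{-\beta H})$ to make it as large as possible, paying a small price for each. At the optimum, further insertions define an almost positive functional. If few operators have been used, this functional obeys, at some site of $S$, the Kubo–Martin–Schwinger (KMS) condition [10] with an extra phase $e^{i\theta_x}$. This is impossible, because the KMS condition relates two positive spectral weights. The optimum therefore uses extensively many operators, and their total price gives Eq. (5).

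We borrow the standard combination of time filters and Lieb–Robinson bounds [11,12]. A Lieb–Robinson recursion in a decomposition norm, similar in spirit to our Lemma A1, appears in recent work on the Markov property [13].

## III. Results and Discussion

The chain of Ref. [4] has periodic boundary conditions and Hamiltonian

$$H=\sum_x\Big[(w_x-\mu)n_x+Vn_xn_{x+1}-\big(t\,a_x^\dagger a_{x+1}+t'a_x^\dagger a_{x+2}+\text{h.c.}\big)\Big].\tag{6}$$

The $w_x$ are independent and uniform on $[-W,W]$, and $\mathbb E$ denotes the average over them. This is Eq. (4) with $k=2$ and $J=2(|t|+|t'|+|V|)$.

### A. Thermodynamic limit

**Theorem 2.** *Let $H$ have the form (4) on a $d$-dimensional torus of side $L$, with $v_x=w_x-\mu$ as above. Let the $h_X$ conserve particle number and have bounded range; they may depend on the sample. Fix $T>0$ and $0<\nu\le1/2$.*

*There is $c>0$, depending only on $T,J,k,\nu$, such that for every $W>0$ and all sufficiently large $L$,*

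$$|\langle Z\rangle|\le\exp\Big(-\frac{cL^d}{1+W}\Big)\tag{7}$$

*outside an event of probability at most $e^{-cL^d/(1+W)}$. The bound holds simultaneously for all canonical and grand canonical states with (mean) filling in $[\nu,1-\nu]$.*

The proof is in Appendix B. Every thermal HF state of Eq. (6) is the Gibbs state of a Fock operator of the form (4), with $J=2|t|+2|t'|+6|V|$. Theorem 2 therefore covers every self-consistent HF solution as well.

### B. Strong disorder

**Theorem 3.** *Fix $t,t',V$ and $T>0$ in Eq. (6). In the grand canonical ensemble, as $W\to\infty$,*

$$\ln\mathbb E|\langle Z\rangle|=-2(1-\ln2)\,\frac{LT}{W}+o\Big(1+\frac LW\Big),\tag{8}$$

$$\mathbb E\ln|\langle Z\rangle|\le-\frac{\pi^2}{12}\,\frac{LT}{W}+o\Big(1+\frac LW\Big).\tag{9}$$

*The errors are uniform in $L\ge5$ and in non-random $\mu$ with $|\mu|\le W/2$.*

The proof is in Appendix C. By uniformity in $L$, Eq. (8) describes both the crossover $L\sim W/T$ and the thermodynamic limit. It shows that $L/W$ is the true order of the exponent for the averaged polarization. Since $\pi^2/12\approx0.82$ exceeds $2(1-\ln2)\approx0.61$, the geometric mean over samples decays strictly faster than the arithmetic mean. We do not prove a lower bound matching Eq. (9).

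### C. Assessment of the finite-size results

Theorem 2 strengthens the finding of Ref. [4] that hot states are only partially localized. In the thermodynamic limit no polarization remains at any $T>0$, however strong the disorder. Any extrapolation of the form $a+b/L+\cdots$ must have $a=0$, so the growth with $L$ observed at low positive temperature has to reverse at larger sizes. The spread in Eq. (1) is at least of order $L^3/(1+W)$, and it diverges even after division by the particle number.

The boundary between localized and delocalized states in the $(W,T)$ plane is therefore a crossover, which collapses to $T=0$ as $L\to\infty$. By Eq. (8), the grand canonical contour $\mathbb E|\langle Z\rangle|=1/2$ at strong disorder lies at

$$\frac{LT}{W}\simeq\frac{\ln2}{2(1-\ln2)}\approx1.13 .\tag{10}$$

This value is the same for all $t,t',V$, including the non-interacting chain.

## IV. Conclusions

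The thermal complex polarization of interacting fermions vanishes exponentially with volume at every positive temperature. In a strongly disordered chain, its average is governed by the single parameter $LT/W$, with an explicit coefficient.

These results concern thermal states only. They neither prove nor exclude localization of individual eigenstates, and the decay occurs even without hopping. The modulus of the thermal polarization therefore cannot distinguish a many-body localized phase from a conducting one in the thermodynamic limit.

## Appendix A: Bounding $\langle U\rangle$ at any temperature

We prove Theorem 1. Set $\beta=1$, so that $J\le K$, and write $A(z)=e^{izH}Ae^{-izH}$. An operator is *homogeneous* if it is even or odd. The bracket $[A,B\}$ is the anticommutator if both operators are odd, and the commutator otherwise.

We may assume that $\langle U\rangle\ne0$ and $S\neq\emptyset$. A time cutoff $R\ge1$ will be fixed in Step 7. The symbol $C$ denotes absolute constants, independent of $R$ and $K$.

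**Step 1: Letters.** An *elementary* operator is $D(s)$ with real $|s|\le4R$, where $D$ is homogeneous, acts on at most $k$ sites, and has $\|D\|\le1$. Let $\mathcal C$ be the convex hull of the products of two elementary operators. This set is compact, contains all elementary operators, and is closed under multiplication by scalars of modulus at most one.

A *letter* is a homogeneous $b\in2\mathcal C$ with $\|b\|\le1$. Define

$$\|O\|_*=\inf\sum_\alpha|c_\alpha|2^{m_\alpha},$$

where the infimum is over expansions $O=\sum_\alpha c_\alpha O_\alpha$ in which $O_\alpha$ is a product of $m_\alpha$ letters. This is a submultiplicative norm, and $\|b\|_*\le2$ for every letter.

**Lemma A1.** *For every letter $b$ and every $|s|\le4R$,*

$$\sum_x\|[a_x(s),b\}\|_*\le64k\,e^{64kKR}.$$

*The same holds with $a_x^\dagger$ in place of $a_x$.*

*Proof.* For $|u|\le4R$, let $\Gamma(u)=\sup_D\sum_x\|[a_x(s),D(u)\}\|_*$, with $D$ as above. At $u=s$, only the sites in the support of $D$ contribute, so $\Gamma(s)\le8k$.

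Put $H_0=\sum_x v_xn_x$ and $D_r=e^{irH_0}De^{-irH_0}$. This operator has the support, norm and parity of $D$. Duhamel's formula gives

$$D(u)=D_{u-s}(s)+i\int_s^u dr\sum_{X\cap\,\operatorname{supp}D\ne\emptyset}[h_X(r),D_{u-r}(r)].$$

Take the bracket with $a_x(s)$, use the graded Leibniz rule, and sum over $x$. The term $X$ contributes at most $8\|h_X\|\Gamma(r)$ to the integrand. Hence

$$\Gamma(u)\le8k+8kK\Big|\int_s^u\Gamma(r)\,dr\Big| ,$$

and Gronwall's inequality gives $\Gamma\le8k\,e^{64kKR}$. Passing to $b\in2\mathcal C$ costs a factor of at most 8, again by the Leibniz rule. The proof for $a_x^\dagger$ is identical. ∎

**Step 2: An optimal word.** A *word* of length $m\ge0$ consists of letters $b_1,\dots,b_m$ and imaginary times $0\le\tau_1\le\dots\le\tau_m\le1$. It defines

$$B=e^{-\tau_1H}b_1e^{-(\tau_2-\tau_1)H}\cdots b_me^{-(1-\tau_m)H},\qquad \Phi(B)=\frac{\operatorname{Tr}(UB)}{\operatorname{Tr}e^{-H}} .$$

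Hölder's inequality gives $|\Phi|\le1$. Fix $0<\delta\le\ln2$, and choose a word that maximizes $e^{-\delta m}|\Phi(B)|$. A maximizer exists, because long words cannot beat the empty word and the words of each length form a compact set. Comparison with the empty word gives

$$|\langle U\rangle|\le e^{-\delta m}.\tag{A1}$$

It remains to bound $m$ from below. Maximality and linearity have two consequences.

* **(M1)** Inserting $p$ letters anywhere multiplies $|\Phi|$ by at most $e^{p\delta}$. Inserting an operator $O$ multiplies it by at most $\|O\|_*$.
* **(M2)** Replacing one letter by $O$, and inserting at most one further letter, multiplies $|\Phi|$ by at most $\|O\|_*$.

By Lemma A1, some site $x\in S$ satisfies

$$\eta:=\int_{-4R}^{4R}ds\sum_{j=1}^m\Big(\|[a_x(s),b_j\}\|_*+\|[a_x^\dagger(s),b_j\}\|_*\Big)\le2^{10}kR\,e^{64kKR}\frac m{|S|}.\tag{A2}$$

Fix this site, and write $a=a_x$, $\theta=\theta_x$ and $\epsilon=\sqrt\delta+\eta$. We show that $\epsilon$ cannot be too small. We may assume $\epsilon\le1$.

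**Step 3: Positivity.** Let $\phi_\tau(A)$ be the factor by which $\Phi(B)$ changes when $A$ is inserted at imaginary time $\tau$. At the two ends,

$$\phi_0(A)=\frac{\operatorname{Tr}(UAB)}{\operatorname{Tr}(UB)},\qquad \phi_1(A)=\frac{\operatorname{Tr}(UBA)}{\operatorname{Tr}(UB)} .$$

Let $A\in\mathcal C$ be even and Hermitian. Then $\cos\alpha+iA\sin\alpha$ is a letter for every real $\alpha$. Taking real parts in (M1) and maximizing over $\alpha$ gives $1+(\operatorname{Im}\phi_\tau(A))^2\le e^{2\delta}$. If also $A\ge0$, then $1-A$ is a letter, so $\operatorname{Re}\phi_\tau(A)\ge1-e^\delta$. Therefore

$$|\operatorname{Im}\phi_\tau(A)|\le3\epsilon,\qquad \operatorname{dist}(\phi_\tau(A),\mathbb R_+)\le5\epsilon\ \text{ if }A\ge0,\tag{A3}$$

where $\mathbb R_+=[0,\infty)$.

Define the correlation functions

$$g_0(u)=\phi_0(a^\dagger a(u)),\qquad g_1(u)=\phi_1(a(u)a^\dagger).$$

Since $[H,a]=-v_xa+\sum_{X\ni x}[h_X,a]$ and $x\in S$, we have $\|\partial_ua(u)\|_*\le10K$. Thus $|g_l|\le2$ and $|g_l'|\le20K$ for $l=0,1$ and $|u|\le4R$. Since $n_x$ commutes with $U$, we have $\phi_0(n_x)=\phi_1(n_x)$, and hence

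$$g_0(0)+g_1(0)=1.\tag{A4}$$

**Step 4: Time invariance.** Fix $|u|\le2R$, and let $O$ be $a^\dagger a(u)$ or $a(u)a^\dagger$. Let $A$ be $(O+O^\dagger)/2$ or $(O-O^\dagger)/2i$. For $|s|\le2R$ and $0\le\tau\le1$, put $h(s+i\tau)=\phi_\tau(A(s))$.

The function $h$ is holomorphic between the lines $\tau=\tau_j$. It satisfies $|\operatorname{Im}h|\le3\epsilon$ and $|\partial_sh|\le40K$. By (M2), its jump across the $j$th line is at most $\|[A(s),b_j]\|_*$. Summed over $j$ and integrated over $s$, these jumps are at most $2\eta$.

For a smooth real $\psi$ supported in $[-2R,2R]$, put $M_\psi(\tau)=\int\psi(s)h(s+i\tau)\,ds$. The Cauchy–Riemann equations give

$$\Big|M_\psi(\tau)-M_\psi(\tau')+i\int_{\tau'}^\tau M_{\psi'}\Big|\le2\eta\|\psi\|_\infty .\tag{A5}$$

Let $\chi$ be a fixed smooth probability density on $[-1,1]$, and put $\chi_r(s)=\chi(s/r)/r$ with $r=\sqrt\epsilon$. Given $|s_0|\le R$, choose the compactly supported $\psi$ with $\psi'(s)=\chi_r(s-s_0)-\chi_r(s)$. Then

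$$\|\psi\|_\infty\le1,\qquad \|\psi\|_1\le4R,\qquad \|\psi'\|_\infty+\|\psi''\|_1\le C/r .$$

The imaginary part of (A5) gives $|\int_0^1\operatorname{Re}M_{\psi'}|\le CR\epsilon$. The real part of (A5), applied to $\psi'$, shows that $\operatorname{Re}M_{\psi'}(\tau)$ varies by at most $C\epsilon/r$. Together with the bound on $\operatorname{Im}h$, this gives $|M_{\psi'}(\tau)|\le CR\epsilon/r$ for all $\tau$.

Moreover, $M_{\psi'}(\tau)$ differs from $h(s_0+i\tau)-h(i\tau)$ by at most $80Kr$. Taking $\tau=0$ and $\tau=1$, we find for $|s|\le R$ and $|u|\le2R$ that

$$\big|\phi_0(a^\dagger(s)a(s+u))-g_0(u)\big|+\big|\phi_1(a(s+u)a^\dagger(s))-g_1(u)\big|\le CRK\sqrt\epsilon .\tag{A6}$$

**Step 5: Spectral weights.** For real $\omega$, define

$$F_\omega(z)=\sqrt{K/\pi}\;e^{-Kz^2+i\omega z},\qquad P_l(\omega)=\int_{-2R}^{2R}F_\omega(u)g_l(u)\,du .$$

Let $f(s)=\sqrt{2K/\pi}\,e^{-2Ks^2+i\omega s}$ and $Q=\int_{-R}^Rf(s)a(s)\,ds$. Since $\|f\|_1=1$, the positive operators $Q^\dagger Q$ and $QQ^\dagger$ lie in $\mathcal C$. Also $\int_{\mathbb R}\overline{f(s)}f(s+u)\,ds=F_\omega(u)$.

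By (A6) and the Gaussian tail bound, $\phi_0(Q^\dagger Q)$ and $\phi_1(QQ^\dagger)$ differ from $P_0(\omega)$ and $P_1(\omega)$, respectively, by at most $C\zeta$, where

$$\zeta=RK\sqrt\epsilon+e^{-KR^2}.$$

Equation (A3) now gives

$$\operatorname{dist}(P_l(\omega),\mathbb R_+)\le C\zeta\qquad(l=0,1).\tag{A7}$$

**Step 6: The twisted KMS condition.** Insert $a^\dagger$ at the left end of the word, and insert $a(u)$ at imaginary time $\tau$. Attach a minus sign for each odd letter $b_j$ standing to the left of $a(u)$. Let $g(u+i\tau)$ be the resulting factor by which $\Phi(B)$ changes.

Then $|g|\le4$, and $g$ is holomorphic between the lines $\tau=\tau_j$. The signs turn its jumps into insertions of $[a(u),b_j\}$ in place of $b_j$. By (M2), their total integral is at most $\eta$.

On the lower edge, $g(u)=g_0(u)$. Since $\Phi(B)\ne0$, the number of odd letters is even, so the sign on the upper edge is $+1$. Using $Ua^\dagger=e^{i\theta}a^\dagger U$ and cyclicity of the trace,

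$$g(u+i)=\frac{\operatorname{Tr}(Ua^\dagger Ba(u))}{\operatorname{Tr}(UB)}=e^{i\theta}g_1(u).$$

Apply Cauchy's theorem to $F_\omega g$ on each strip of the rectangle $[-2R,2R]\times[0,1]$. We have

$$F_\omega(u+i)=e^{K-\omega}F_{\omega-2K}(u),\qquad |F_\omega(u+i\tau)|\le e^{2K+|\omega|-Ku^2}.$$

Bounding the jumps and the two vertical sides gives

$$\big|P_0(\omega)-e^{i\theta}e^{K-\omega}P_1(\omega-2K)\big|\le Ce^{2K+|\omega|}\zeta .\tag{A8}$$

For $p,p'\ge0$, one has $|p-e^{i\theta}p'|\ge\frac12|1-e^{i\theta}|(p+p')$. Since $|1-e^{i\theta}|\ge e^{-K}$, Eqs. (A7) and (A8) force both terms on the left of (A8) to be at most $Ce^{3K+|\omega|}\zeta$ in modulus. Hence, for any $\Omega>0$,

$$|P_l(\omega)|\le Ce^{7K+2\Omega}\zeta\qquad(|\omega|\le\Omega,\ l=0,1).\tag{A9}$$

**Step 7: Conclusion.** Consider the Fejér probability density

$$\mathcal F(u)=\frac1{2\pi}\int_{-\Omega}^\Omega\Big(1-\frac{|\omega|}\Omega\Big)e^{i\omega u}d\omega=\frac{1-\cos\Omega u}{\pi\Omega u^2}.$$

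Put $G_l(u)=\mathbf 1_{|u|\le2R}\,e^{-Ku^2}g_l(u)$. Step 3 gives $|G_l(u)-g_l(0)|\le C\min(1,K|u|)$. With $\Omega=C_0K$ for a large enough absolute constant $C_0$, it follows that $|\int\mathcal FG_l-g_l(0)|\le1/4$.

On the other hand, (A9) gives

$$\Big|\int\mathcal FG_l\Big|\le\Omega\sup_{|\omega|\le\Omega}|P_l(\omega)|\le e^{C_1K}\zeta,$$

with $C_1$ independent of $R$. Equation (A4) then implies $\zeta\ge\frac14e^{-C_1K}$.

Now fix $R^2=C_1+3$, so that $e^{-KR^2}\le\frac18e^{-C_1K}$. The definition of $\zeta$ gives $\epsilon\ge e^{-C_2K}$ for an absolute constant $C_2>0$. Finally, choose $\sqrt\delta=\frac12e^{-C_2K}$, which forces $\eta\ge\frac12e^{-C_2K}$. By (A2), $\delta m\ge e^{-C_kK}|S|$, and (A1) proves Theorem 1. ∎

## Appendix B: Canonical and grand canonical ensembles

We prove Theorem 2. Write $\hat N=\sum_xn_x$.

**Step 1: The chemical potential.** Suppose that $\mu=W+y$ with $y>0$. Comparing the free energy of the Gibbs state with that of the filled state gives

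$$y\langle L^d-\hat N\rangle\le(2J+T\ln2)L^d.$$

For $\mu<-W$, use the empty state instead. Thus a mean filling in $[\nu,1-\nu]$ implies

$$|\mu|\le W+E_0,\qquad E_0=(2J+T\ln2)/\nu.\tag{B1}$$

**Step 2: Counting sites.** Divide $[-W,W]$ into $\lfloor W\rfloor+1$ equal intervals, and divide the torus into four quarters along the first coordinate. For large $L$, Chernoff's bound shows that each quarter contains at least $L^d/[10(1+W)]$ sites with $w_x$ in each interval. The exceptional probability is at most $4(1+W)e^{-L^d/[40(1+W)]}$.

For any $\mu$ obeying (B1), one interval lies within $E_0+2$ of $\mu$. For any real $\alpha$, one quarter has $|1-e^{i(\alpha+2\pi x_1/L)}|\ge1$ throughout. Theorem 1 with $K=\max\{1,\beta J,\beta(E_0+2)\}$ gives

$$|\langle e^{i\alpha\hat N}Z\rangle_\mu|\le e^{-c_1L^d/(1+W)}\tag{B2}$$

for all such $\mu$ and $\alpha$, with $c_1$ independent of $W$. The case $\alpha=0$ is the grand canonical claim.

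**Step 3: Fixed particle number.** Let $p_\mu(N)$ be the grand canonical probability of $\hat N=N$. The canonical average is

$$\langle Z\rangle_N=\frac1{p_\mu(N)}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-i\alpha N}\langle e^{i\alpha\hat N}Z\rangle_\mu .$$

It suffices to find $\mu$ obeying (B1) with $p_\mu(N)\ge e^{-c_1L^d/[2(1+W)]}$.

Divide the torus into boxes with sides between $\ell$ and $2\ell$, and delete all terms that join different boxes. The deleted operator has norm $O(L^d/\ell)$, so $\ln p_\mu(N)$ changes by $O(L^d/\ell)$. Choose $\mu$ so that the decoupled system has mean particle number $N$. Step 1 applies to that system, so (B1) holds.

The particle numbers of the boxes are now independent. By Chebyshev's inequality, their sum lies within $D=(2\ell L)^{d/2}$ of $N$ with probability at least $1/2$. There are $\exp[O(L^d\ell^{-d}\ln2\ell)]$ possible lists of box numbers. Some list with sum within $D$ of $N$ therefore has probability at least half the inverse of this count.

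Changing at most $D$ entries makes the sum exactly $N$. Each change costs a factor bounded independently of $L$ and of the sample, because the box Hamiltonians are uniformly bounded. For the original system, this gives

$$-\ln p_\mu(N)\le O\big(L^d\ell^{-1}\ln2\ell\big)+O_{\ell,W}(L^{d/2}).$$

Taking first $\ell$ and then $L$ large completes the proof. ∎

## Appendix C: Evaluating $\langle Z\rangle$ at strong disorder

We prove Theorem 3. Set $\beta=1$, $v_x=w_x-\mu$ and $\theta_x=2\pi x/L$. Constants now depend on $t,t',V$. We use three standard facts.

* **(F1)** For any matrix, $\|e^{-A}\|_1\le\operatorname{Tr}e^{-\operatorname{Re}A}$, where $\operatorname{Re}A=(A+A^\dagger)/2$ [14].
* **(F2)** Let $F$ be an entire function of $n$ variables, with $|F|\le M$ when all $|z_j|\le r$, where $r>1$. By Cauchy's formula, its mixed difference $\sum_{z\in\{0,1\}^n}(-1)^{n-\sum z_j}F(z)$ has modulus at most $M(r-1)^{-n}$.
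* **(F3)** Consider a graph of bounded degree on $L$ vertices. Let the polymers $\gamma$ be connected edge sets, compatible if they share no vertex, or connected vertex sets, compatible if disjoint and non-adjacent. Let $\Xi$ be the sum of $\prod\zeta(\gamma)$ over compatible families, with $|\zeta(\gamma)|\le\xi^{|\gamma|}$. If $\xi$ is below a constant depending only on the degree, the Kotecký–Preiss theorem [15] gives $\Xi\ne0$ and
$$\Big|\frac{\partial\ln\Xi}{\partial\zeta(\gamma)}\Big|\le e^{2|\gamma|},\qquad \ln\Xi=\sum_{|\gamma|=1}\zeta(\gamma)+O(L\xi^2).$$

**Step 1: Resonant sites.** Fix a large $\Delta$. Call $x$ *resonant* if $|v_x|\le\Delta$. Call a resonant site *isolated* if none of its four neighbors $x\pm1,x\pm2$ is resonant. Put $\sigma_x=\mathbf 1_{v_x<0}$ and $m_x=|n_x-\sigma_x|$, so that $v_xn_x=v_x\sigma_x+|v_x|m_x$.

Define $\varepsilon_x=v_x+V(\sigma_{x-1}+\sigma_{x+1})$ at isolated sites, and $\varepsilon_x=v_x$ at non-resonant sites. Write $q_x=q(\varepsilon_x,\theta_x)$.

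Let $e$ be a bond with at most one resonant end, and let $h_e$ be its term in Eq. (6). Obtain $\tilde h_e$ by subtracting from $h_e$ its interaction term, if any, with $n_y$ replaced by $\sigma_y$ at the non-resonant ends.

Let $\Pi$ project onto $m_y=0$ at the non-resonant ends. Then $\Pi\tilde h_e\Pi=0$, so $|\langle\psi|\tilde h_e|\psi\rangle|\le2\|\tilde h_e\|\,\|(1-\Pi)\psi\|$ for unit vectors $\psi$. It follows that

$$\pm r\tilde h_e\le\|\tilde h_e\|\big(1+r^2(1-\Pi)\big).$$

Take $r=c\sqrt\Delta$ with $c$ small. For any set $\gamma$ of such bonds and any complex $|z_e|\le r$,

$$\operatorname{Re}\sum_{e\in\gamma}z_e\tilde h_e\ge-C|\gamma|-\tfrac12\sum_{y\in Y}|v_y|m_y,\tag{C1}$$

where $Y$ is the set of their non-resonant ends.

**Step 2: Upper bound.** Let $G$ be any set of isolated sites, and put $A_x=\sum_{e\ni x}\tilde h_e$. In $H'=H-\sum_{x\in G}A_x$, each $x\in G$ is a decoupled level of energy $\varepsilon_x$. Define

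$$F(z)=\operatorname{Tr}\big(Ze^{-H'-\sum_{x\in G}z_xA_x}\big).$$

Then $F(1,\dots,1)=\sum_{G'\subset G}\nabla_{G'}F$. Here $\nabla_{G'}$ is the mixed difference in the variables of $G'$, with the other variables set to zero. The sites of $G\setminus G'$ factor out of the trace, so (F1), (F2) and (C1) give

$$|\nabla_{G'}F|\le(C/r)^{|G'|}\prod_{x\in G\setminus G'}q_x\;\operatorname{Tr}\exp\Big(-H'+\tfrac12\sum_{y\in Y}|v_y|m_y\Big),$$

with $|Y|\le4|G'|$.

The last trace is at most $e^{C|Y|}\operatorname{Tr}e^{-H'}$. Indeed, deleting the bonds that touch $Y$ changes either trace by a factor at most $e^{C|Y|}$, after which each $y$ contributes a ratio of at most 2. Summing over $G'$ gives

$$|\operatorname{Tr}(Ze^{-H})|\le\prod_{x\in G}(q_x+C/r)\operatorname{Tr}e^{-H'}.$$

The function $\varphi(z)=\ln\operatorname{Tr}e^{-H'-z\sum_{x\in G} A_x}$ is convex for real $z$, and the same estimate gives $\varphi(-r)\le\varphi(0)+C|G|$. Hence $\varphi(1)\ge\varphi(0)-C|G|/r$. Enlarging $C$ and choosing $G$ optimally, we obtain

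$$|\langle Z\rangle|\le\prod_x\psi_x^+,\tag{C2}$$

where $\psi_x^+=\min(1,q_x+C/r)$ at isolated sites and $\psi_x^+=1$ elsewhere.

**Step 3: Lower bound.** Put $\kappa=r^{-1/4}$. Suppose that every resonant site is isolated and has $q_x\ge\kappa$. Non-resonant sites obey this inequality automatically, since $q(\varepsilon,\theta)\ge\tanh(|\varepsilon|/2)$. Up to a constant, $H=H_0+\sum_e\tilde h_e$, where now $H_0=\sum_x\varepsilon_xn_x$.

For a connected set $\gamma$ of $n$ bonds, restrict all operators and traces to its at most $2n$ sites, and define

$$\rho_z=\frac{e^{-H_0-\sum_{e\in\gamma}z_e\tilde h_e}}{\operatorname{Tr}e^{-H_0}},\qquad F_U(z)=\frac{\operatorname{Tr}(U\rho_z)}{\operatorname{Tr}(U\rho_0)},\qquad U\in\{Z,1\}.$$

Let $\zeta_U(\gamma)$ be the mixed difference of $F_U$, and let $\Xi_U$ be the corresponding polymer sum. Inclusion–exclusion over the bonds gives

$$|\langle Z\rangle|=\frac{|\Xi_Z|}{\Xi_1}\prod_xq_x .\tag{C3}$$

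Let $P$ project onto $\sum_x(n_x-\sigma_x)=0$, summed over the sites of $\gamma$. It commutes with $H_0$ and every $\tilde h_e$, and $1-P\le\sum_x m_x$. For $|z_e|\le r$, (F1) and (C1) therefore give

$$\|\rho_z\|_1\le C^n,\qquad \|(1-P)\rho_z\|_1\le C^n\sum_{x\in\gamma}e^{-|v_x|/2}.$$

A constant phase does not affect $F_Z$, so we may take $Z=\exp[i\sum_x\theta_x(n_x-\sigma_x)]$. The angles on $\gamma$ agree modulo $2\pi$ up to $4\pi n/L$, which gives $\|(Z-1)P\|\le Cn^2/L$. Consequently,

$$|\operatorname{Tr}((Z-1)\rho_z)|\le C^ny(\gamma),\qquad y(\gamma)=\sum_{x\in\gamma}\big(L^{-1}+e^{-|v_x|/2}\big).$$

Since $|\operatorname{Tr}(Z\rho_0)|\ge\kappa^{2n}$, (F2) yields

$$|\zeta_U(\gamma)|\le\xi^n,\qquad |\zeta_Z(\gamma)-\zeta_1(\gamma)|\le\xi^ny(\gamma),\qquad \xi=\frac C{\kappa^2r}=\frac{C}{\sqrt r}.$$

For large $\Delta$, (F3) applies along the segment from $\zeta_1$ to $\zeta_Z$. At most $C^n$ polymers of size $n$ contain a given site, so

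$$\big|\ln|\Xi_Z|-\ln\Xi_1\big|\le C\xi\Big(1+\sum_xe^{-|v_x|/2}\Big).$$

Define $\psi_x^-=q_x\exp(-C\xi e^{-|v_x|/2})$ if $x$ is non-resonant, or if it is isolated with $q_x\ge\kappa$. Set $\psi_x^-=0$ otherwise. Then (C3) gives, for every sample,

$$|\langle Z\rangle|\ge e^{-C\xi}\prod_x\psi_x^- .\tag{C4}$$

**Step 4: Disorder average.** Each $\psi_x^\pm$ lies in $[0,1]$ and depends only on the potentials within distance 2 of $x$. Moreover,

$$1-\psi_x^\pm\le\mathbf 1_{|v_x|\le\Delta}+Ce^{-|v_x|/2}.$$

These upper bounds are independent random variables with mean $O(\Delta/W)$. Expand $\prod_x[1-(1-\psi_x^\pm)]$, and regard sites within distance 4 as adjacent. For large $W$, (F3) gives

$$\ln\mathbb E\prod_x\psi_x^\pm=-\sum_x\mathbb E(1-\psi_x^\pm)+O(L\Delta^2/W^2).\tag{C5}$$

The neighbors of $x$ are all non-resonant with probability $1-O(\Delta/W)$. Given their potentials, the Hartree shift of $x$ is a bounded constant. The variable $v_x$ has density $1/(2W)$ on an interval containing $[-W/2,W/2]$.

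We also have $1-q\le2e^{-|\varepsilon|}$, and $q<\kappa$ only on an interval of length $O(\kappa)$. Hence

$$\mathbb E(1-\psi_x^\pm)=\frac{I(\theta_x)+o_\Delta(1)}{2W}+O_\Delta(W^{-2}),\qquad I(\theta)=\int_{\mathbb R}(1-q(\varepsilon,\theta))\,d\varepsilon,\tag{C6}$$

where $o_\Delta(1)\to0$ as $\Delta\to\infty$, uniformly in $x$, $L$ and $\mu$.

**Step 5: The constants.** Put $y=|\sin(\theta/2)|$. Differentiating $I$ and substituting $\tanh(\varepsilon/2)$ as the integration variable gives $dI/dy=4\operatorname{artanh}y$. Thus

$$I=4y\operatorname{artanh}y+2\ln(1-y^2).$$

The averages over $\theta$ of $y\operatorname{artanh}y$ and $\ln(1-y^2)$ are $1$ and $-2\ln2$, respectively. Since $I$ is bounded and piecewise monotone,

$$\sum_xI(\theta_x)=4(1-\ln2)L+O(1).$$

Combine (C2), (C4), (C5) and (C6), and let first $W$ and then $\Delta$ tend to infinity. Restoring $T$ gives Eq. (8).

Finally, (C2) implies $\mathbb E\ln|\langle Z\rangle|\le\sum_x\mathbb E\ln\psi_x^+$. The computation leading to (C6) applies to $-\mathbb E\ln\psi_x^+$, with $I$ replaced by $-\int\ln q\,d\varepsilon$. The convergence is uniform in $\theta$, because $-\ln q\le-\ln\tanh(|\varepsilon|/2)$ is integrable. By Jensen's formula, the average of $-\ln q$ over $\theta$ is $\ln(1+e^{-|\varepsilon|})$, whose integral is $\pi^2/6$. This gives Eq. (9). ∎

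## References

[1] W. Kohn, Phys. Rev. **133**, A171 (1964).

[2] R. Resta, Phys. Rev. Lett. **80**, 1800 (1998); R. Resta and S. Sorella, Phys. Rev. Lett. **82**, 370 (1999).

[3] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[4] C. Sun, *Electron localization in disordered quantum systems at finite temperatures*, arXiv:2403.16868.

[5] C.-E. Bardyn, L. Wawer, A. Altland, M. Fleischhauer, and S. Diehl, *Probing the topology of density matrices*, arXiv:1706.02741.

[6] R. Unanyan, M. Kiefer-Emmanouilidis, and M. Fleischhauer, *Finite-temperature topological invariant for interacting systems*, arXiv:1906.11553.

[7] J. D. Hannukainen and N. R. Cooper, *Characterizing topology at nonzero temperature: Topological invariants and indicators in the extended SSH model*, arXiv:2512.00464.

[8] K.-L. Cai and M. Cheng, *Disorder operators in two-dimensional Fermi and non-Fermi liquids through multidimensional bosonization*, arXiv:2404.04334.

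[9] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977); M. Campanino, D. Capocaccia, and B. Tirozzi, Commun. Math. Phys. **70**, 125 (1979).

[10] R. Haag, N. M. Hugenholtz, and M. Winnink, Commun. Math. Phys. **5**, 215 (1967).

[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[12] M. B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004); M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[13] H. Nishikawa and T. Kuwahara, *Quantum thermal states are globally Markov at any temperature*, arXiv:2612.29166.

[14] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.

[15] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
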